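\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ans}{\operatorname{Ans}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Pure-DP Statistical Query Release\\ from One Exponential Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

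\begin{document}
\maketitle

\begin{abstract}
Nikolov and Ullman conjectured that $k$ statistical queries over a universe of
size $T$ can be answered from $n$ records, under pure $\eps$-differential
privacy, with expected worst-coordinate error
$O(\sqrt{\log T\log k/(\eps n)})$.  Fitzsimons proved the conjecture, and Zou
then reached the same rate in polynomial time.  We give a short elementary
proof of Fitzsimons's theorem, for all parameters, with the bound
\[
  6\min\left\{1,\sqrt{\frac{\log(2T)\log(2k)}{\eps n}}\right\}.
\]
The constant $6$ replaces $129e$.  With a different step size, our mechanism
also attains the normalized Euclidean rate first obtained by Nikolov.

The mechanism samples a whole sequence of clipped multiplicative updates in one
draw of the exponential mechanism.  A sequence is scored by the log-likelihood
of its final weights.  Clipping bounds the sensitivity of this score, which
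gives privacy.  If a sequence answers some query badly, appending that query
produces a much more probable sequence.  Since probabilities sum to one, such
sequences are rare, which gives accuracy.  We do not claim an efficient
implementation.
\end{abstract}

\section{Introduction}

Any list of averages over a database is determined by a single histogram.
Private query release tries to use this shared structure to answer a very long
list with an error that grows only logarithmically in its length.

To fix notation, the records come from a finite universe $\cD$ of size $T$, and
the workload $\cQ$ consists of $k$ functions $q:\cD\to[-1,1]$.  On a database
$x\in\cD^n$, the vector to be estimated is $F(x)\in\R^\cQ$, with coordinates
\[
  F_q(x)=\frac1n\sum_{i=1}^n q(x_i).
\]

Under pure differential privacy, the classical mechanisms have worst-coordinate
error of order $(\log T\log k/(\eps n))^{1/3}$ \cite{BLR13,HLM12}.  Nikolov and
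Ullman asked whether the exponent can be raised to $1/2$ \cite{NU21}.
Fitzsimons showed that it can \cite{Fit26}, and Zou gave a second proof with an
efficient mechanism \cite{Zou26}.

Both proofs begin with a version of private multiplicative weights (PMW) that
consults the data in every round to select a query.  The worst-case privacy
loss of this process grows linearly with the number of rounds and exceeds the
budget.  Most of the work goes into repairing it, by modifying the output law
in \cite{Fit26} and by smoothing the input in \cite{Zou26}.

We use a law that needs no repair.  A \emph{transcript} $\omega$ is a sequence
of signed queries, of any finite length $\abs\omega$.  It determines a weight
vector $w_\omega$ on $\cD$ through multiplicative updates that are clipped to a
fixed interval.  We draw $\omega$ with probability proportional to
\begin{equation}\label{eq:intro}
  (4k)^{-\abs\omega}\exp\{\beta U_x(w_\omega)\},
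\end{equation}
where $U_x$ is a Poisson log-likelihood and $\beta$ is of order
$\eps n/\log T$.  This is an ordinary exponential mechanism \cite{MT07}.  The
data enter only through the score of the final weights, so the number of
updates has no effect on privacy.

\subsection{Main theorem}

Two databases in $\cD^n$ are \emph{neighbors} if they differ in one row.  A
mechanism $M$ is \emph{pure $\eps$-differentially private} ($\eps$-DP) if
$\Prb[M(x)\in E]\le e^\eps\,\Prb[M(x')\in E]$ for all neighbors $x,x'$ and all
sets $E$ of outputs \cite{DMNS06}.  Logarithms are natural.

\begin{theorem}[The square-root rate]\label{thm:main}
For all integers $T,k,n\ge1$, every workload $\cQ$ as above, and every
$\eps>0$, some $\eps$-DP mechanism $M$ with values in $\R^\cQ$ satisfies, for
every $x\in\cD^n$,
\begin{align*}
  \E\norm{M(x)-F(x)}_\infty
  &\le\min\left\{1,\,4\sqrt{\frac{\log(T+1)\log(4k)}{\eps n}}\right\}\\
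  &\le6\min\left\{1,\sqrt{\frac{\log(2T)\log(2k)}{\eps n}}\right\}.
\end{align*}
\end{theorem}

\begin{theorem}[The normalized Euclidean rate]\label{thm:l2}
In the same setting, some $\eps$-DP mechanism $M_2$ with values in $\R^\cQ$
satisfies, for every $x\in\cD^n$,
\[
  \frac1{\sqrt k}\,\E\norm{M_2(x)-F(x)}_2
  \le6\min\left\{1,\sqrt{\frac{\log(2T)}{\eps n}}\right\}.
\]
\end{theorem}

These statements imply Theorems~1.1 and~1.2 of \cite{Fit26}, which have the
same hypotheses and the constants $129e$ and $62e$.

\subsection{Construction and proof strategy}

The mechanism has a step size $\gamma$ and proceeds in three steps.
\begin{enumerate}
  \item \emph{Attach weights to each transcript.}  For each signed query $s$ in
  the transcript, multiply the weights by $1+\gamma s$ and clip them to
  $[1/T,1+1/T]$.  This step does not use the data.
  \item \emph{Draw one transcript} according to \eqref{eq:intro}.
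  \item \emph{Answer from its final weights.}  Subtract $1/T$ from each weight
  and evaluate the queries.
\end{enumerate}

\paragraph{Why the weights are clipped.}
Any two clipped weights have ratio at most $T+1$, so their log-likelihood has
sensitivity $\log(T+1)/n$.  We add $1/T$ to each entry of the true histogram,
which places it in the clipping interval too.  Clipping can then only improve
the score.

\paragraph{Why the exponent is $1/2$.}
The usual analysis of the exponential mechanism compares the sample with the
best candidate and pays for the number of candidates.  We compare each
transcript only with its $2k$ one-step extensions.  Take $\gamma=\alpha/4$.  If
a transcript has error at least $\alpha$, then one extension gains at least
$\alpha^2/8$ in score, and so is at least $e^{\beta\alpha^2/8}/(4k)$ times as
probable.  Different transcripts have different extensions.  Hence error at
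least $\alpha$ has probability at most $4ke^{-\beta\alpha^2/8}$, which becomes
small when $\alpha$ is of order $\sqrt{\log k/\beta}$.

\medskip
Sections~\ref{sec:tools}--\ref{sec:parameters} prove Theorem~\ref{thm:main},
and Section~\ref{sec:l2} proves Theorem~\ref{thm:l2}.  The only outside result
they use is Jensen's inequality.

\subsection{Context and comparison with prior work}

The table lists the known proofs of the square-root rate under pure privacy.

\begin{center}
\begin{tabular}{@{}
  >{\raggedright\arraybackslash}p{0.18\linewidth}
  >{\raggedright\arraybackslash}p{0.29\linewidth}
  >{\raggedright\arraybackslash}p{0.45\linewidth}@{}}
\toprule
Approach & Guarantee & Ingredients of the proof\\
\midrule
Transcript envelope \cite{Fit26}
 & Expected error, constant $129e$, all parameters
 & Regret and selection bounds for PMW, a Maurey argument for likelihoods,
   likelihood-ratio moments, two distance regimes, blocked summation\\
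\addlinespace
Input smoothing \cite{Zou26}
 & High probability, $\eps\le1$, polynomial time
 & Regret and martingale bounds for PMW, a curvature bound for transcript
   log-likelihoods, a smoothing principle for sparse Laplace noise\\
\addlinespace
This paper
 & Expected error, constant $6$, all parameters
 & A one-step potential inequality, summed over transcripts\\
\bottomrule
\end{tabular}
\end{center}

Under approximate privacy, error of order $n^{-1/2}$ goes back to PMW and
iterative database constructions \cite{HR10,GRU12}.  Lower bounds matching
Theorem~\ref{thm:main} hold in suitable high-dimensional regimes
\cite{Har11,LT25}.  The rate in Theorem~\ref{thm:l2} is due to Nikolov, whose
mechanism is efficient \cite{Nik23}.

Several of our ingredients are borrowed.  Transcripts that record only signed
queries, and are decoded by replaying fixed-size updates, come from
\cite{Fit26}.  Up to a term depending only on $x$, our score is minus the
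unnormalized form of the relative-entropy potential of \cite{HR10}.  The update
$1+\gamma s$ and its analysis are standard in online learning
\cite{CMS07,AHK12}, and that update also appears in \cite{Zou26}.  Projecting
weights away from zero is a device of Herbster and Warmuth \cite{HW01}.  The
law \eqref{eq:intro} is a tempered posterior, and the privacy of posterior
sampling with a bounded log-likelihood is known \cite{DNMR14,WFS15}.  Finally,
our comparison with one-step extensions is a discrete analogue of integration
by parts for a Gibbs measure.  What is new, as far as we know, is the law
\eqref{eq:intro} on clipped transcripts and the use of this comparison to prove
it accurate.

\section{Analytic tools}\label{sec:tools}

For $f,g:\cD\to\R$, put $\ip fg=\sum_{d\in\cD}f(d)g(d)$.  Let
\[
  I=[1/T,\,1+1/T],
\]
and let $\clip(t)$ be the point of $I$ nearest to $t$.  We need two facts from
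calculus, which are checked in Appendix~\ref{app:scalar}.

\begin{lemma}[Scalar inequalities]\label{lem:scalar}
\textup{(a)} If $z\ge-1/2$, then $\log(1+z)\ge z-z^2$.
\textup{(b)} If $h\in I$ and $f(t)=h\log t-t$, then $f(\clip(t))\ge f(t)$ for
every $t>0$.
\end{lemma}

\section{The clipped transcript}\label{sec:transcript}

Let $\cS=\cQ\times\{-1,+1\}$, and regard $s=(q,\sigma)\in\cS$ as the function
$\sigma q$.  Let $\Omega=\bigcup_{j\ge0}\cS^j$ be the set of transcripts.  We
write $\varnothing$ for the empty transcript and $\omega s$ for $\omega$ with
$s$ appended.  Fix $0<\gamma\le1/2$.  Define weights $w_\omega\in I^\cD$ and
answers $\Ans(\omega)\in\R^\cQ$, both independent of the data, by
\[
  w_\varnothing(d)=\frac1T,\qquad
  w_{\omega s}(d)=\clip\bigl((1+\gamma s(d))\,w_\omega(d)\bigr),\qquad
  \Ans(\omega)_q=\ip q{w_\omega-w_\varnothing}.
\]

For a database $x$, define its shifted histogram and the score of
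$w\in I^\cD$ by
\[
  h_x(d)=\frac1T+\frac{\abs{\{i:x_i=d\}}}n,\qquad
  U_x(w)=\sum_{d\in\cD}\bigl(h_x(d)\log w(d)-w(d)\bigr).
\]
Then $h_x\in I^\cD$ and $\sum_dh_x(d)=2$.  Also
$F_q(x)=\ip q{h_x-w_\varnothing}$, so
\begin{equation}\label{eq:residual}
  F_q(x)-\Ans(\omega)_q=\ip q{h_x-w_\omega}.
\end{equation}

\begin{lemma}[One-step gain]\label{lem:gain}
For all $x\in\cD^n$, $\omega\in\Omega$, and $s\in\cS$,
\[
  U_x(w_{\omega s})-U_x(w_\omega)\ge\gamma\ip s{h_x-w_\omega}-2\gamma^2.
\]
\end{lemma}

\begin{proof}
Fix $d\in\cD$ and abbreviate $h=h_x(d)$, $w=w_\omega(d)$, and $z=\gamma s(d)$,
so that $\abs z\le\gamma\le1/2$.  With $f(t)=h\log t-t$, parts (b) and (a) of
Lemma~\ref{lem:scalar} give, in turn,
\[
  f(w_{\omega s}(d))-f(w)
  \ge f((1+z)w)-f(w)
  =h\log(1+z)-zw
  \ge z(h-w)-\gamma^2h.
\]
Sum over $d$ and use $\sum_dh_x(d)=2$.
\end{proof}

\section{The transcript law}\label{sec:law}

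Put
\begin{equation}\label{eq:law}
  \beta=\frac{\eps n}{2\log(T+1)},\qquad
  p_x(\omega)=\frac1{Z_x}\,(4k)^{-\abs\omega}\exp\{\beta U_x(w_\omega)\},
\end{equation}
where $Z_x$ makes $p_x$ sum to one over $\Omega$.  This normalizer is finite,
because $U_x$ is bounded on $I^\cD$ and
$\sum_\omega(4k)^{-\abs\omega}=\sum_{j\ge0}2^{-j}=2$.  On input $x$, the
mechanism $M_\gamma$ draws $\omega\sim p_x$ and outputs $\Ans(\omega)$.

\begin{proposition}[Pure privacy]\label{prop:privacy}
The mechanism $M_\gamma$ is $\eps$-DP.
\end{proposition}

\begin{proof}
Suppose $x'$ is obtained from $x$ by changing one row from $d$ to $d'$.  For
every $w\in I^\cD$,
\[
  \beta\abs{U_x(w)-U_{x'}(w)}
  =\frac\beta n\abs{\log\frac{w(d)}{w(d')}}
  \le\frac{\beta\log(T+1)}n=\frac\eps2.
\]
Thus each unnormalized mass in \eqref{eq:law} changes by a factor of at most
$e^{\eps/2}$ in either direction, and so does their sum $Z_x$.  Hence
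$p_x(\omega)\le e^\eps p_{x'}(\omega)$ for every $\omega$.  Now sum over the
transcripts whose answers lie in a given set.
\end{proof}

\section{Utility from one-step extensions}\label{sec:utility}

All of our accuracy bounds come from the next inequality.

\begin{proposition}[Exponential moment]\label{prop:moment}
For every $x\in\cD^n$,
\begin{equation}\label{eq:moment}
  \E_{\omega\sim p_x}\sum_{s\in\cS}
  \exp\{\beta\gamma\ip s{h_x-w_\omega}\}\le4k\,e^{2\beta\gamma^2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:law} and Lemma~\ref{lem:gain},
\[
  p_x(\omega s)\ge\frac{p_x(\omega)}{4k}
  \exp\{\beta\gamma\ip s{h_x-w_\omega}-2\beta\gamma^2\}.
\]
Sum over all $(\omega,s)\in\Omega\times\cS$.  Distinct pairs give distinct
transcripts $\omega s$, so the left side sums to at most one.
\end{proof}

\section{Parameter choice and proof of the main theorem}\label{sec:parameters}

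\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
\[
  \gamma=\sqrt{\frac{\log(T+1)\log(4k)}{\eps n}},
  \qquad\text{so that}\qquad 2\beta\gamma^2=\log(4k).
\]
If $4\gamma\ge1$, always output the zero vector, which is private and has error
at most one.  Otherwise let $M=M_\gamma$, which is private by
Proposition~\ref{prop:privacy}.  By \eqref{eq:residual}, its error is
\[
  \ell_x(\omega)=\norm{\Ans(\omega)-F(x)}_\infty
  =\max_{s\in\cS}\ip s{h_x-w_\omega}.
\]
Jensen's inequality and \eqref{eq:moment} give
\begin{equation}\label{eq:jensen}
  e^{\beta\gamma\E\ell_x}\le\E e^{\beta\gamma\ell_x}
  \le4k\,e^{2\beta\gamma^2}.
\end{equation}
The right side equals $e^{4\beta\gamma^2}$, so $\E\ell_x\le4\gamma$.  In both
cases the expected error is at most $\min\{1,4\gamma\}$, which is the first
bound.  The second follows from $\log(T+1)\le\log(2T)$,
$\log(4k)\le2\log(2k)$, and $4\sqrt2<6$.
\end{proof}

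\section{The normalized Euclidean rate}\label{sec:l2}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
Take $\gamma=\sqrt{\log(T+1)/(\eps n)}$, so that $2\beta\gamma^2=1$ and
$\beta\gamma=1/(2\gamma)$.  If $6\gamma\ge1$, output the zero vector, whose
normalized error is at most one.  Otherwise let $M_2=M_\gamma$.  In
\eqref{eq:moment}, pair the two signs of each query and use
$e^z+e^{-z}\ge2+z^2$.  By \eqref{eq:residual}, this gives
\[
  2k+\frac1{4\gamma^2}\,\E\norm{M_2(x)-F(x)}_2^2\le4ke.
\]
By Jensen's inequality,
$k^{-1/2}\,\E\norm{M_2(x)-F(x)}_2\le2\gamma\sqrt{4e-2}<6\gamma$.  In both cases
the normalized error is at most $\min\{1,6\gamma\}$, and
$\log(T+1)\le\log(2T)$ completes the proof.
\end{proof}

\section{Discussion and limitations}

A single run also gives a high-probability bound.  For $0<\zeta<1$, choose
$\gamma$ with $2\beta\gamma^2=\log(4k/\zeta)$, and again output zero if
$4\gamma\ge1$.  Otherwise the second inequality in \eqref{eq:jensen} and
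Markov's inequality give
$\Prb[\ell_x>4\gamma]\le4ke^{-2\beta\gamma^2}=\zeta$.  Thus, with probability
at least $1-\zeta$, the worst-coordinate error is at most
\[
  4\sqrt{\frac{\log(T+1)\log(4k/\zeta)}{\eps n}}.
\]
Median amplification, as in \cite{Fit26}, multiplies the squared error by a
factor of order $\log(1/\zeta)$.  Here $\log(1/\zeta)$ is only added to
$\log(4k)$.  In Zou's bound it is added to $\log(2T)$ instead, so neither of
these two bounds dominates the other.

The mechanisms of \cite{Fit26} have finite output support, while $\Omega$ is
countably infinite.  Our answers lie in $[-T,T]^\cQ$, so rounding them to a
fixed grid gives finite support at no cost in privacy.  Both bounds with
constant $6$ were proved with strict slack, and they survive if the grid is
fine enough.

We do not know how to sample from \eqref{eq:law} in polynomial time.  The proof
therefore does not recover the running times of \cite{Zou26,Nik23}.  Unlike the
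proof in \cite{Fit26}, it has not been machine-checked.

\section{Conclusion}

One exponential mechanism attains the square-root rate for pure-DP query
release.  Clipping keeps the sensitivity of its score at $\log(T+1)/n$ however
long the transcript is, and comparing a transcript with its extensions costs
only $\log(4k)$.  These are the two logarithms in Theorem~\ref{thm:main}.

\appendix
\section{Supporting scalar inequalities}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
(a) The function $\log(1+z)-z+z^2$ vanishes at $0$.  Its derivative
$z(1+2z)/(1+z)$ is nonpositive on $[-1/2,0]$ and nonnegative on $[0,\infty)$.

(b) Since $f'(t)=h/t-1$, the function $f$ increases on $(0,h]$ and decreases on
$[h,\infty)$.  Since $h\in I$, the point $\clip(t)$ lies between $t$ and $h$.
\end{proof}

\end{document}
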